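\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\SC}{\textsc{Space Cover}}
\newcommand{\WSC}{\textsc{Weighted Space Cover}}

\title{Covering vectors by spaces:\\ Minor-closed classes of binary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \SC{} we look for at most $k$ columns of a binary matrix whose span contains a given set of terminal vectors. The problem generalizes \textsc{Steiner Forest} and \textsc{Multiway Cut}, and it is W[1]-hard in general. Fomin, Golovach, Lokshtanov and Saurabh proved that it is fixed-parameter tractable on regular matroids, and asked about arbitrary proper minor-closed classes of binary matroids.

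We answer their question. On every such class, \SC{} can be solved deterministically in time $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$, even if the columns have arbitrary nonnegative weights and the terminals are arbitrary vectors. Thus, unless $\mathrm{FPT}=\mathrm{W}[1]$, the problem is fixed-parameter tractable on a minor-closed class of binary matroids exactly when the class is proper. The proof does not use the structure theorem for matroid minors.
\end{abstract}

\section{Introduction}

Given a matrix over $\GF(2)$ and some target vectors, called terminals, how few columns suffice to generate all the terminals? This is the \SC{} problem of Fomin, Golovach, Lokshtanov and Saurabh~\cite{FGLS}. In their formulation, the input consists of a binary matroid with ground set $E$, nonnegative integer weights, a set $T\subseteq E$ and an integer $k$. One asks for a set $F\subseteq E\setminus T$ of weight at most $k$ that spans $T$. We study the following more general version.

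\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\WSC \hfill \textbf{Parameter:} $k$\\
\textbf{Input:} A binary matroid $M$ with ground set $E$, represented by a matrix over $\GF(2)$, weights $w\colon E\to\mathbb{N}_0$, a set $T$ of vectors, and an integer $k$.\\
\textbf{Task:} Among the sets $F\subseteq E$ with $|F|\le k$ and $T\subseteq\spn(F)$, find one of minimum weight, or report that there is none.
\end{minipage}}
\medskip

To reduce \SC{} to this problem, delete the terminals from the matroid, contract the elements of weight zero, and compare the optimum with $k$. These operations do not leave a minor-closed class. Throughout, $n$ denotes the length of the input.

On graphic matroids \SC{} is essentially \textsc{Steiner Forest}, and on cographic matroids it contains \textsc{Multiway Cut}. With one terminal it is the decoding problem for binary linear codes, which is W[1]-hard~\cite{DFVW}. The main theorem of~\cite{FGLS} solves \SC{} on regular matroids in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$, by means of Seymour's decomposition~\cite{Seymour}. That paper ends by asking for the parameterized complexity of the problem on an arbitrary minor-closed class of binary matroids that is \emph{proper}, that is, does not contain all binary matroids.

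\medskip\noindent\textbf{Our results.} We settle this question.

\begin{theorem}\label{thm:main}
For every proper minor-closed class $\mathcal{M}$ of binary matroids, \WSC{} and \SC{} can be solved on $\mathcal{M}$ by a deterministic algorithm in time $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$. The hidden constants depend only on $\mathcal{M}$.
\end{theorem}

Together with the hardness result of~\cite{DFVW}, this gives a complete classification.

\begin{corollary}
Assume $\mathrm{FPT}\neq\mathrm{W}[1]$. Then \SC{} is fixed-parameter tractable on a minor-closed class of binary matroids if and only if the class is proper.
\end{corollary}

As applications, we obtain algorithms for \textsc{Rank $h$-Reduction} and for finding short circuits on all proper minor-closed classes (Theorem~\ref{thm:appl}).

Theorem~\ref{thm:main} does not give a single-exponential dependence on $k$, so for \SC{} on regular matroids the bound of~\cite{FGLS} remains better. Under the Exponential Time Hypothesis, time $2^{o(k)}\cdot n^{\Oh(1)}$ is impossible already for graphic matroids (see~\cite{FGLS}). Our dependence on $k$ is therefore optimal up to the factor $\log k$ in the exponent.

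\medskip\noindent\textbf{Related work.}
The closest result is due to Fomin, Golovach, Lokshtanov, Saurabh and Zehavi~\cite{FGLSZ}. They consider matroids represented by $I+P$, where $I$ is the incidence matrix of a graph, $P$ has rank at most $r$, and both matrices are given. They solve \SC{} on these matroids in time $k^{\Oh(k)}\cdot n^{\Oh(1)}$ for fixed $r$, and on their duals in time $2^{2^{\Oh((2^r+k^2)k)}}\cdot n^{\Oh(1)}$. For fixed $r$, both families lie in proper minor-closed classes. Theorem~\ref{thm:main} thus matches the first bound and makes the second slightly superexponential in $k$ instead of doubly exponential, without being given $I$ and $P$. Unlike in their second bound, our exponent of $n$ depends on $r$. Some dependence of this exponent on the class is unavoidable, since the problem on the matroids $I+P$ is W[1]-hard with parameter $r+k+|T|$~\cite{FGLSZ}.

Geelen, Gerards and Whittle~\cite{GGW15} announced that these perturbed graphic matroids and their duals account for all sufficiently large and highly connected members of a proper minor-closed class. We do not use this theorem. They also conjectured that a shortest circuit can be found in polynomial time in every such class. Geelen and Kapadia~\cite{GK} gave randomized polynomial algorithms for the two perturbed families. Recent work on short circuits~\cite{CCZ,Streit} concerns regular matroids, and the conjecture is listed as open in~\cite{CCZ}.

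Our proof draws on several known ideas. Davies, Hatzel, Knauer, McCarty and Ueckerdt~\cite{DHKMU} showed how an excluded minor bounds the shatter function of the fundamental circuits. We apply this observation to certain vectors that need not be elements of the matroid. We count these vectors by a sunflower argument in the spirit of F\"uredi~\cite{Furedi}. The algorithm uses iterative compression~\cite{RSV}, representative families~\cite{FLPS,LMPS}, and dynamic programming in the style of Dreyfus and Wagner~\cite{DW}.

\section{Plan of the paper and overview of the algorithm}

Section~\ref{sec:prelim} fixes the notation and states the four results that we quote. Section~\ref{sec:robust} introduces the central notion. Informally, a vector is \emph{robust} if it can be written as a short sum of elements in many unrelated ways. In a graph, an example is a pair of vertices joined by many disjoint short paths. A few robust vectors can be turned into actual elements by taking a minor, so the excluded minor restricts them just as it restricts the elements. We deduce that there are only $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$ of them.

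In Section~\ref{sec:one} we find short representations of a single vector. We maintain a small set of partial sums from which every short cycle can be assembled, and we insert the rows of the matrix one at a time. Each row doubles this set, and the bound on the number of robust vectors lets us shrink it again.

Several terminals require more work. In Section~\ref{sec:closed} we enlarge their span, by a bounded amount of guessing, to a \emph{closed} subspace $W$ of the span of the unknown solution $F$. In \textsc{Steiner Forest}, one may think of $W$ as identifying the terminal vertices and some bottlenecks of the solution. We prove that $F$, taken modulo $W$, has bounded branch-width. We also prove that each of its series classes can be cut off from almost everything else by guessing a constant number of elements. In Section~\ref{sec:alg} these two facts yield a small family of subspaces on which dynamic programming finds $F$. The applications are in Section~\ref{sec:appl}.

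\section{Preliminaries}\label{sec:prelim}

We refer to Oxley~\cite{Oxley} for matroid theory. Every binary matroid is a minor of a binary projective geometry. Hence every proper minor-closed class excludes $\PG(p-1,2)$ for some $p\ge3$. \emph{From now on $p$ is fixed, $M$ has no $\PG(p-1,2)$-minor, and all constants may depend on $p$.}

\medskip\noindent\textbf{Vectors.}
We treat the elements of $E$ as vectors, although different elements may have the same vector. We work inside $\spn(E)$. For $A\subseteq E$, let $\sigma(A)$ be the sum of its elements; we say that $A$ \emph{represents} $\sigma(A)$. Let $d(v)$ be the minimum size of a set representing $v$.

Let $Z$ be a subspace. A set $A\subseteq E$ is \emph{independent modulo $Z$} if no nonempty subset of $A$ has its sum in $Z$. A \emph{$Z$-circuit} is a minimal nonempty set with sum in $Z$. If $Z\subseteq Z'$, then a $Z'$-circuit whose sum lies in $Z$ is also a $Z$-circuit.

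When $B\subseteq E$ is independent, we identify each vector of $\spn(B)$ with the subset of $B$ that represents it. The \emph{trace} of a set on $P$ is its intersection with $P$. A family \emph{shatters} $P$ if every nonempty subset of $P$ is the trace of a member. If a family shatters no $p$-set, then it has VC-dimension less than $p$, even after the empty set is added.

\begin{proposition}[\cite{Sauer,Shelah}]\label{prop:sauer}
A family of subsets of a $D$-element set that shatters no $p$-set has at most $(D+1)^{p-1}$ members.
\end{proposition}

Such a family has dual VC-dimension less than $2^p$, so Matou\v{s}ek's $(p,q)$-theorem applies to it in the following form.

\begin{proposition}[\cite{Matousek}]\label{prop:pq}
For every $t\ge 2^p$ there is a constant $c_0=c_0(p,t)$ with the following property. If a finite family of nonempty sets shatters no $p$-set, then it has a hitting set of size at most $c_0$, or it contains $t$ members such that no point lies in $2^p$ of them.
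\end{proposition}

\noindent\textbf{Quotients.}
Let $X\subseteq E$ be independent, and let $W$ be a subspace of $\spn(X)$. We write $X/W$ for the binary matroid on $X$ whose cycles are the vectors of $W$. Its circuits are the $W$-circuits contained in $X$, and they span $W$. For $Y\subseteq X$ put
\[
W[Y]=W\cap\spn(Y),\qquad W|_Y=\{C\cap Y: C\in W\}.
\]
We use the following standard facts about $X/W$.
\begin{itemize}
\item Its restriction to $Y$ is $Y/W[Y]$.
\item The rank of $Y$ in the dual is $r^*(Y)=\dim W|_Y$. The closure $\cl^*(I)$ of $I$ in the dual consists of the elements that lie in no cycle avoiding $I$, and $r^*(\cl^*(I))\le|I|$.
\item The connectivity function is $\lambda(Y)=\dim W|_Y-\dim W[Y]$. It satisfies $\lambda(Y)=\lambda(X\setminus Y)$ and does not increase on passing to a restriction.
\item The set $Y$ is a union of components if and only if $W|_Y\subseteq W$. Two distinct elements are in the same component if and only if they lie on a common circuit.
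\item A \emph{series class} is a maximal nonempty set of elements that are not coloops and lie in exactly the same cycles. The set $Y$ meets at most $2^{r^*(Y)}$ series classes.
\end{itemize}
A \emph{decomposition of width $\beta$} is a rooted binary tree whose leaves are the elements, such that $\lambda(Y)\le\beta$ for the set $Y$ of leaves below any node. We need the grid theorem for matroids.

\begin{proposition}[\cite{GGW07}]\label{prop:grid}
For every planar graph $H$ there is a constant $\beta$ such that every nonempty binary matroid with no $M(H)$-minor has a decomposition of width $\beta$.
\end{proposition}

\noindent\textbf{Representative families.}
A set $A$ \emph{fits} a set $Y$ in a matroid if they are disjoint and $A\cup Y$ is independent. A subfamily $\widehat{\mathcal{F}}\subseteq\mathcal{F}$ is \emph{$b$-representative} if, whenever a member of $\mathcal{F}$ fits a set $Y$ with $|Y|\le b$, some member of $\widehat{\mathcal{F}}$ fits $Y$.

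\begin{proposition}[\cite{LMPS}]\label{prop:rep}
Let $\mathcal{F}$ be a family of independent $a$-sets in a represented binary matroid. A $b$-representative subfamily with at most $\binom{a+b}{a}$ members can be computed deterministically in time $2^{\Oh(a+b)}|\mathcal{F}|\cdot n^{\Oh(1)}$.
\end{proposition}

\section{Robust vectors}\label{sec:robust}

\begin{definition}
A sequence $A_1,\dots,A_m$ of subsets of $E$ is \emph{free over} a subspace $U$ if, for every $i$, we have $\sigma(A_i)\in U$ and $A_i$ is a $U_i$-circuit, where $U_i=U+\spn(A_1\cup\dots\cup A_{i-1})$.
\end{definition}

Subsequences of a free sequence are free. A sequence also stays free if $U$ is replaced by a smaller subspace that contains all its sums. The next lemma is the only place where we construct a minor of $M$.

\begin{lemma}\label{lem:free}
Let $A_1,\dots,A_m$ be free over $U$.
\begin{itemize}
\item[(i)] If $S_i\subseteq A_i$ for all $i$ and $\sum_i\sigma(S_i)\in U$, then each $S_i$ is $\emptyset$ or $A_i$.
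\item[(ii)] If $U=\spn(B)$ for an independent set $B$, then the vectors $\sigma(A_i)$ shatter no $p$-subset of $B$.
\end{itemize}
\end{lemma}

\begin{proof}
If (i) fails, let $i$ be the last index for which $S_i$ is a proper nonempty subset of $A_i$. Then $\sigma(S_i)\in U_i$, a contradiction.

For (ii), choose $a_i\in A_i$. Since $A_i\setminus\{a_i\}$ is independent modulo $U_i$, the set $B'=B\cup\bigcup_i(A_i\setminus\{a_i\})$ is a disjoint union and is independent. For $P\subseteq B$, contracting $B'\setminus P$ turns $a_i$ into the trace of $\sigma(A_i)$ on $P$. If $|P|=p$ and $P$ is shattered, this gives a $\PG(p-1,2)$-minor.
\end{proof}

\begin{lemma}\label{lem:sums}
Let $Z$ be a subspace of dimension at most $D$, and let $j\ge1$. In time $(D+1)^{pj}\cdot n^{\Oh(1)}$ we can list at most $(D+1)^{pj}$ vectors of $Z$, among which are all $v\in Z$ with $d(v)\le j$.
\end{lemma}

\begin{proof}
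Use coordinates with respect to a basis $B$ of $M$. Choose $B_0\subseteq B$ with $|B_0|\le D$ such that distinct vectors of $Z$ have distinct traces on $B_0$. The singletons of $E$ form a free sequence over $\spn(B)$. By Lemma~\ref{lem:free}(ii) and Proposition~\ref{prop:sauer}, the elements and the zero vector have at most $(D+1)^{p-1}$ traces on $B_0$. If $d(v)\le j$, then the trace of $v$ is a sum of $j$ of these traces.
\end{proof}

\begin{definition}
A nonzero vector $v$ is \emph{$(\ell,q)$-robust} if, for every subspace $Z\ni v$ of dimension at most $q$, some $Z$-circuit of size at most $\ell$ represents $v$.
\end{definition}

\begin{lemma}\label{lem:robust}
\begin{itemize}
\item[(i)] Let $v\ne0$. If $q$ sets of size at most $\ell$, each representing $v$, form a free sequence over $\spn(v)$, then $v$ is $(\ell,q)$-robust.
\item[(ii)] If $v_1,\dots,v_m\in U$ are $(\ell,q)$-robust and $\dim U+m\ell\le q$, then they are represented by sets of size at most $\ell$ that form a free sequence over $U$.
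\item[(iii)] If $B$ is independent and $|B|+2^p\ell\le q$, then the $(\ell,q)$-robust vectors of $\spn(B)$ shatter no $p$-subset of $B$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $Z\ni v$ and suppose that none of the sets $A_1,\dots,A_q$ is a $Z$-circuit. Then each $A_i$ has a proper nonempty subset whose sum $z_i$ lies in $Z$. As $z_i\notin U_i$, the vectors $v,z_1,\dots,z_q$ are linearly independent, so $\dim Z>q$. For (ii), choose the sets one after another. For (iii), apply (ii) to $2^p-1$ vectors that shatter a $p$-set, and use Lemma~\ref{lem:free}(ii).
\end{proof}

Part (iii) concerns only subspaces of small dimension. We now derive a global bound from it.

\begin{lemma}\label{lem:count}
If $\ell\ge2$ and $q\ge2^{p+1}\ell$, then there are at most $\ell^{\Oh(\ell)}n^{p-1}$ vectors that are $(\ell,q)$-robust.
\end{lemma}

\begin{proof}
For this proof, give the $i$th element the weight $2^{n+1}+2^i$. Distinct sets have distinct weights, and smaller sets are lighter. Call a set \emph{canonical} if it is the lightest set with its sum. A subset $S$ of a canonical set $A$ is canonical, since a lighter set $S'$ with the same sum would make $(A\setminus S)\triangle S'$ lighter than $A$. In particular, canonical sets are independent. Let $\mathcal{G}$ be the family of canonical sets whose sums are $(\ell,q)$-robust. Its members have size at most $\ell$, and it suffices to bound $|\mathcal{G}|$.

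Call $K\subseteq E$ a \emph{core} if, for every subspace $Z$ of dimension at most $2^p\ell$, there is $A\in\mathcal{G}$ such that $K\subseteq A$ and $A\setminus K$ is independent modulo $Z$. For every $K$ that is not a core, fix a subspace $Z_K$ for which this fails.

Fix $A\in\mathcal{G}$. For $I\subseteq A$, define a chain starting with $K_0=I$. If $K_i$ is not a core, let $S_i$ be the lightest nonempty subset of $A\setminus K_i$ with sum in $Z_{K_i}$, and put $K_{i+1}=K_i\cup S_i$. The chain ends in a core $\overline I\subseteq A$. Call $K\subseteq A$ \emph{saturated} if $\overline I\subseteq K$ for all $I\subseteq K$ with $|I|\le p$. Let $P$ be a minimal subset of $A$ that lies in no saturated proper subset of $A$. Then
\[
\overline I\cap P=I\qquad\text{for all }I\subseteq P\text{ with }|I|\le p,
\]
since an element of $(\overline I\cap P)\setminus I$ could be removed from $P$.

We claim that $|P|<p$. Otherwise let $P'$ be a $p$-subset of $P$. For each nonempty $I\subseteq P'$ in turn, use the core $\overline I$ to choose $A_I\in\mathcal{G}$ containing $\overline I$, such that $A_I\setminus\overline I$ is independent modulo the span of $A$ and the sets chosen earlier. Then $B=A\cup\bigcup_IA_I$ is independent, $|B|\le2^p\ell$, and $A_I\cap P'=I$. This contradicts Lemma~\ref{lem:robust}(iii).

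It remains to count the ways of reconstructing $A$ from $P$. Suppose that we know a set $K$ with $P\subseteq K\subsetneq A$. It is not saturated. So there are $I\subseteq K$ with $|I|\le p$ and an index $i$ such that the chain of $I$ has $K_i\subseteq K$ and $S_i\not\subseteq K$. The triple $(K,I,i)$ determines $K_i$, because for $h<i$ the set $S_h$ is also the lightest nonempty subset of $K\setminus K_h$ with sum in $Z_{K_h}$. Now $S_i\setminus K$ is a nonempty canonical set with sum in $Z_{K_i}+\spn(K)$, a subspace of dimension $\Oh(\ell)$. A canonical set is determined by its sum. By Lemma~\ref{lem:sums}, there are $\ell^{\Oh(j)}$ possibilities for $S_i\setminus K$ of size $j$, including the choice of $I$ and $i$. We add this set to $K$ and repeat. The sizes $j$ add up to at most $\ell$, so each of the $\Oh(n^{p-1})$ sets $P$ leads to at most $\ell^{\Oh(\ell)}$ sets $A$.
\end{proof}

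\section{Finding short representations of one vector}\label{sec:one}

Fix an integer $s\ge2$. We consider two kinds of queries.
\begin{itemize}
\item[(Q1)] Given $v$, find a smallest set representing $v$, or report that $d(v)>s$.
\item[(Q2)] Given $\ell$, a subspace $Z$ and a nonzero $v\in Z$, find a $Z$-circuit of size at most $\ell$ representing $v$, or report that there is none.
\end{itemize}
The goal of this section is the following lemma.

\begin{lemma}\label{lem:oracle}
Queries \textup{(Q1)}, and queries \textup{(Q2)} with $\ell\le s$, can be answered in time $s^{\Oh(s)}\cdot n^{\Oh(1)}$.
\end{lemma}

\subsection{Guides}

Let $V$ be a set of vectors. A set $A\subseteq E$ is \emph{$V$-buildable} if $\sigma(A)\in V$ and either $|A|\le1$ or $A$ has a partition into two nonempty $V$-buildable sets. We call $V$ a \emph{guide} for $(v,\ell)$ if every set of size at most $\ell$ that represents $v$ is $V$-buildable. Put $L=2s+1$.

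\begin{lemma}\label{lem:dp}
Given a guide $V$ for $(v,\ell)$ and a subspace $Z$, in time $2^{\Oh(\ell)}(|V|n)^{\Oh(1)}$ we can find a smallest set of size at most $\ell$ that represents $v$ and is independent modulo $Z$, or report that there is none.
\end{lemma}

\begin{proof}
The case $v=0$ is trivial. Work in the matroid represented by $E$ modulo $Z$. For $x\in V$ and $1\le i\le\ell$, let $\mathcal{F}(x,i)$ be the family of independent $V$-buildable $i$-sets with sum $x$. We compute $(\ell-i)$-representative subfamilies $\widehat{\mathcal{F}}(x,i)$ for increasing $i$. For $i=1$ keep the whole family. For $i>1$, form all independent disjoint unions of a set in $\widehat{\mathcal{F}}(x_1,i_1)$ and a set in $\widehat{\mathcal{F}}(x_2,i_2)$, where $x_1+x_2=x$ and $i_1+i_2=i$. Then apply Proposition~\ref{prop:rep}.

To see that this is correct, let $A\in\mathcal{F}(x,i)$ be built from $A_1$ and $A_2$, and let it fit $Y$ with $|Y|\le\ell-i$. Replace $A_1$ by a representative $A_1'$ that fits $A_2\cup Y$, and then $A_2$ by a representative that fits $A_1'\cup Y$. The result is one of the unions formed, and it fits $Y$. Finally, inspect the families $\widehat{\mathcal{F}}(v,i)$.
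\end{proof}

\begin{lemma}\label{lem:shift}
If $V$ is a guide for $(0,L)$ and $Q\subseteq E$, then $V+\spn(Q)$ is a guide for $(\sigma(Q),L-|Q|)$.
\end{lemma}

\begin{proof}
Let $\sigma(A)=\sigma(Q)$ and $|A|\le L-|Q|$. Then $A\triangle Q$ is $V$-buildable. Removing the elements of $Q$ from its construction changes every partial sum by a vector of $\spn(Q)$, so $A\setminus Q$ is $(V+\spn(Q))$-buildable. Now add the elements of $A\cap Q$ one at a time. All the sums that arise lie in $\spn(Q)$, and $0\in V$.
\end{proof}

\subsection{Compressing a guide}

Call a pair $(v,\ell)$ \emph{live} if $d(v)\le\ell\le L-d(v)$. This forces $d(v)\le s$, so one query (Q1) tests whether a pair is live.

\begin{lemma}\label{lem:compress}
Suppose that we can answer \textup{(Q1)}, and \textup{(Q2)} whenever $(v,\ell)$ is live. Then we can compute a guide for $(0,L)$ of size $s^{\Oh(s)}n^{p}$, using $s^{\Oh(s)}\cdot n^{\Oh(1)}$ time and queries.
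\end{lemma}

\begin{proof}
Put $q=2^{p+1}L$. We generate a set of live pairs, starting with $(0,\ell)$ for $0\le\ell\le L$. Each generated pair $(v,\ell)$ with $\ell\ge2$ is processed once, as follows. If $v\ne0$, start with $Z=\spn(v)$ and repeat the following up to $q$ times: ask for a $Z$-circuit of size at most $\ell$ representing $v$, and add its span to $Z$.
\begin{itemize}
\item[(a)] If $v=0$ or all $q$ queries succeed, generate the live pairs $(v+e,\ell-1)$ with $e\in E$.
\item[(b)] If a query fails, generate the live pairs $(v+z,\ell-j)$ with $1\le j<\ell$, $z\in Z$ and $d(z)\le j$. We find them using Lemma~\ref{lem:sums}.
\end{itemize}
Let $V$ consist of the elements and the first components of all generated pairs.

We show by induction on $|A|$ that $A$ is $V$-buildable whenever the pair $(v,\ell)=(\sigma(A),|A|)$ is generated. This is clear for $\ell\le1$. For every $A'\subseteq A$ the pair $(\sigma(A'),|A'|)$ is live, because
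\[
d(\sigma(A'))\le d(v)+|A\setminus A'|\le L-|A'|.
\]
In case (a), split off any element of $A$. In case (b), $A$ is not a $Z$-circuit although $v\in Z$. So $A$ splits into two nonempty sets with sums in $Z$, and the pairs of both are generated. Hence $V$ is a guide for $(0,L)$.

In case (a), $v$ is zero or $(L,q)$-robust by Lemma~\ref{lem:robust}(i). By Lemma~\ref{lem:count}, at most $s^{\Oh(s)}n^p$ pairs are initial or generated in case (a). Every other pair is reached from one of these by steps of type (b). Since $\dim Z\le qL+1$, a step that decreases $\ell$ by $j$ has $s^{\Oh(j)}$ outcomes. These steps therefore multiply the number of pairs by at most $s^{\Oh(s)}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:oracle}}

Use coordinates with respect to a basis $b_1,\dots,b_r$ of $M$. Let $\pi_j$ be the projection onto the first $j$ coordinates, and let $M_j$ be the matroid on $E$ represented by the projected vectors. Up to loops, $M_j$ is a minor of $M$, so all the lemmas above apply to it.

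We first show how to answer queries in $M_j$, given guides $V_0,\dots,V_j$ for $(0,L)$ in $M_0,\dots,M_j$. For (Q1), we compute a smallest representation $Q$ of $\pi_i(v)$ in $M_i$ for $i=0,\dots,j$, starting with $Q=\emptyset$. If $Q$ has size at most $s$ and represents $\pi_{i-1}(v)$, then $Q$ or $Q\triangle\{b_i\}$ represents $\pi_i(v)$ and has size at most $s+1$. Lemma~\ref{lem:shift} gives a guide for $(\pi_i(v),s)$. Smallest representations are independent, so Lemma~\ref{lem:dp} with $Z=\{0\}$ finds the next set $Q$. If it finds none, then $d(v)>s$.

For (Q2) with $(v,\ell)$ live, let $Q$ be a smallest representation of $v$. For every $e\in E$, Lemma~\ref{lem:shift} applied to $Q\triangle\{e\}$ gives a guide for $(v+e,\ell-1)$. Use Lemma~\ref{lem:dp} to look for a set $A'$ of size at most $\ell-1$ that represents $v+e$ and is independent modulo $Z$. Every solution of the query yields such a pair $(e,A')$. Conversely, $v\in Z\setminus\{0\}$ implies that $e\notin A'$ and that $A'\cup\{e\}$ is a $Z$-circuit.

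It remains to compute the guides. Take $V_0=\{0\}$. The preimage of $V_{j-1}$ under deletion of the $j$th coordinate is a guide for $(0,L)$ in $M_j$ of size $2|V_{j-1}|$. With it we can answer queries in $M_j$, and Lemma~\ref{lem:compress} produces $V_j$. The bound on $|V_j|$ does not depend on $|V_{j-1}|$, so the total time is $s^{\Oh(s)}\cdot n^{\Oh(1)}$. Finally, if $\ell\le s$, then either $(v,\ell)$ is live, or $d(v)>\ell$ and (Q2) has no solution. \qed

\section{Closed subspaces}\label{sec:closed}

From now on we assume $k\ge2$ and use Lemma~\ref{lem:oracle} with $s=(p+1)k$. Put
\[
q_2=2^{p+1}s,\qquad D_2=k^2+(k^2+1)^pq_2s,\qquad q_1=D_2+s.
\]
A vector is \emph{strong} if it is $(k,q_1)$-robust, and \emph{weak} if it is $(s,q_2)$-robust. In this section, $X$ always denotes an independent set of size at most $k$. By Lemma~\ref{lem:robust}(iii),
\begin{equation}\label{eq:noshatter}
\text{neither the strong nor the weak vectors of $\spn(X)$ shatter a $p$-subset of $X$.}
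\end{equation}

\begin{definition}
A subspace $W\subseteq\spn(X)$ is \emph{closed in $X$} if the following hold.
\begin{itemize}
\item[(C1)] Every circuit of $X/W$ is strong.
\item[(C2)] Consider a family consisting of some elements of $X$ and at most $p$ strong vectors of $\spn(X)$. If its sum is a nonzero vector of $W$, and no proper nonempty subfamily has its sum in $W$, then its sum is weak.
\end{itemize}
\end{definition}

If $W$ is closed in $X$ and $Y\subseteq X$, then $W[Y]$ is closed in $Y$.

\subsection{Finding closed subspaces}

Call a subspace \emph{small} if it is given by at most $k$ spanning vectors $v$, each with $d(v)\le k$.

\begin{lemma}\label{lem:guard}
Given a small subspace $W$ and integers $\ell\le s$ and $q\ge1$, in time $k^{\Oh(k)}(qn)^{\Oh(1)}$ we can compute sets $G\subseteq E$ and $\Lambda\subseteq W$ such that
\begin{itemize}
\item $W\subseteq\spn(G)$ and $|G|\le k^2+(k^2+1)^pq\ell$;
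\item $\Lambda$ consists of at most $(k^2+1)^p$ vectors, all of them $(\ell,q)$-robust;
\item if a $\spn(G)$-circuit of size at most $\ell$ has its sum in $W\setminus\{0\}$, then this sum is in $\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Using (Q1), find an independent set $B$ with $|B|\le k^2$ and $W\subseteq\spn(B)$. Start with $G=B$. For each nonzero $v\in W$ in turn, repeat the following up to $q$ times: ask for a $\spn(G)$-circuit of size at most $\ell$ representing $v$, and add it to $G$. Put $v$ into $\Lambda$ if all $q$ queries succeed.

The sets found form a free sequence over $\spn(B)$. By Lemma~\ref{lem:free}(ii) and Proposition~\ref{prop:sauer}, they have at most $(k^2+1)^p$ distinct sums. This bounds $|G|$ and $|\Lambda|$. The vectors of $\Lambda$ are robust by Lemma~\ref{lem:robust}(i). The last property holds because a failed query would still fail after $G$ is enlarged.
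\end{proof}

Let $G_1(W)$ and $\Lambda(W)$ be the output for $(\ell,q)=(k,q_1)$, and let $G_2(W)$ be the set $G$ obtained for $(\ell,q)=(s,q_2)$. Put $G(W)=G_1(W)\cup G_2(W)$. Then $|G_2(W)|\le D_2$ and $|G(W)|\le k^{\Oh(1)}$.

\begin{lemma}\label{lem:closedtest}
If $W$ is small and $\spn(G(W))\cap\spn(X)=W$, then $W$ is closed in $X$ and $\Lambda(W)$ contains all circuits of $X/W$.
\end{lemma}

\begin{proof}
A circuit of $X/W$ is a $\spn(G_1(W))$-circuit with nonzero sum in $W$. Hence it is in $\Lambda(W)$, and (C1) follows.

Consider a family as in (C2); its vectors are pairwise distinct. Let $Z=\spn(G_2(W))$ and $U=Z+\spn(X)$. We have $\dim U+pk\le q_1$. By Lemma~\ref{lem:robust}(ii), the designated strong vectors of the family are represented by sets $A_i$ of size at most $k$ that are free over $U$. Let $A$ be the union of these sets and the remaining members of the family, which are elements of $X$. This union is disjoint: a singleton $A_i$ lies in $U$, and a larger $A_i$ has no element in $U_i$. So $A$ has the same sum as the family, and $|A|\le s$.

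Let $A'\subseteq A$ have its sum in $Z$. By Lemma~\ref{lem:free}(i), $A'$ contains each $A_i$ entirely or avoids it. Thus $\sigma(A')$ is the sum of a subfamily, and it lies in $Z\cap\spn(X)=W$. It follows that $A'$ is $\emptyset$ or $A$. Hence $A$ is a $Z$-circuit, and its sum is weak by Lemma~\ref{lem:guard}.
\end{proof}

To reach such a subspace $W$ without knowing $X$, we must repeatedly guess a vector of $\spn(G)\cap\spn(X)$. The next lemma reduces each guess to polynomially many choices in $|G|$.

\begin{lemma}\label{lem:descent}
Given $G\subseteq E$ with $|G|=D$, in time $(D+k)^{\Oh(k)}\cdot n^{\Oh(1)}$ we can compute
\begin{itemize}
\item a set $\Gamma(G)$ of at most $(D+1)^p$ vectors $v\in\spn(G)$, each with $d(v)\le k$, and
\item at most $D^p$ sets $G'\supseteq G$ with $|G'|\le D+2^pk$, called the \emph{extensions} of $G$,
\end{itemize}
such that every $\spn(G)$-circuit of size at most $k$ has its sum in $\Gamma(G)$ or fails to be a $\spn(G')$-circuit for some extension $G'$.
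\end{lemma}

\begin{proof}
Let $B$ be a basis of $G$. Call $v\in\spn(B)$ a \emph{candidate} if $d(v)\le k$. We list the candidates using Lemma~\ref{lem:sums} and (Q1). For each $p$-subset $P$ of $B$, start with $G'=G$ and go through the nonempty sets $I\subseteq P$. For each $I$, look for a $\spn(G')$-circuit of size at most $k$ that represents a candidate with trace $I$ on $P$, and add it to $G'$. By Lemma~\ref{lem:free}(ii), this fails for some $I=I_P$. At the first failure, declare $G'$ to be an extension.

Let $\Gamma(G)$ consist of the candidates whose trace on $P$ differs from $I_P$ for every $P$. This set shatters no $p$-set, so Proposition~\ref{prop:sauer} bounds its size. Any other candidate has trace $I_P$ for some $P$. It is then not represented by a $\spn(G')$-circuit of size at most $k$, where $G'$ is the extension obtained from $P$.
\end{proof}

\begin{lemma}\label{lem:closure}
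Given a set $\Delta$ of $\Oh(k)$ vectors $v$, each with $d(v)\le k$, in time $k^{\Oh(k)}\cdot n^{\Oh(1)}$ we can compute $k^{\Oh(k)}$ lists, each of $k^{\Oh(1)}$ strong vectors, with the following property. For every $X$ with $\Delta\subseteq\spn(X)$ there is a subspace $W\supseteq\Delta$ that is closed in $X$, such that one list contains all circuits of $X/W$.
\end{lemma}

\begin{proof}
A state is a pair $(G,W)$ with $G\subseteq E$ and $W$ small. Initially $G$ is a union of smallest representations of the vectors of $\Delta$, and $W=\{0\}$. There are three kinds of moves:
\begin{itemize}
\item[(1)] add a vector of $\Gamma(G)\setminus W$ to $W$, provided that $\dim W<k$;
\item[(2)] replace $G$ by one of its extensions;
\item[(3)] replace $G$ by $G\cup G(W)$.
\end{itemize}
We explore all sequences of at most $2k$ moves and output $\Lambda(W)$ for every state reached. Each move adds $k^{\Oh(1)}$ elements to $G$, with a bound independent of $|G|$. Hence $|G|\le k^{\Oh(1)}$ throughout, each state allows $k^{\Oh(1)}$ moves, and the stated bounds follow.

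Fix $X$, and write $W^+=\spn(G)\cap\spn(X)$. We choose moves that preserve $W\subseteq W^+$. Suppose that $W\ne W^+$. Since $W^+$ is spanned by circuits, $X$ contains a $\spn(G)$-circuit whose sum is not in $W$. By Lemma~\ref{lem:descent}, either a move (1) adds this sum to $W$, or a move (2) increases $\dim W^+$. Suppose instead that $W=W^+$ but the hypothesis of Lemma~\ref{lem:closedtest} fails. Then move (3) increases $\dim W^+$. As $\dim W+\dim W^+\le2k$, within $2k$ moves we reach a state in which $W=W^+\supseteq\Delta$ and Lemma~\ref{lem:closedtest} applies.
\end{proof}

\subsection{The structure of the quotient}

\begin{lemma}\label{lem:width}
There is a constant $\beta\ge1$ such that $X/W$ has a decomposition of width $\beta$ whenever $W$ is closed in a nonempty set $X$.
\end{lemma}

\begin{proof}
Let $H$ be the cycle of length $p$ with every edge doubled. The circuits of $M(H)$ shatter a set containing one edge from each parallel pair. Every circuit of a minor is the trace of a circuit of the original matroid. By (C1) and~\eqref{eq:noshatter}, $X/W$ therefore has no $M(H)$-minor, and Proposition~\ref{prop:grid} applies.
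\end{proof}

The next lemma is the reason for condition (C2).

\begin{lemma}\label{lem:local}
There is a constant $c_1$ with the following property. Let $W$ be closed in $X$, and let $S$ be a series class of $X/W$. Then there is a set $I\subseteq X$ with $|I|\le c_1$ and $S\subseteq\cl^*(I)$, such that every strong subset of $X$ that meets $S$ and avoids $I$ is contained in $\cl^*(I)$.
\end{lemma}

\begin{proof}
Choose $e\in S$, and put $Q_1=\{e\}$ and $t=p2^{p+1}$. Note that $S\subseteq\cl^*(Q_1)$. We perform up to $p$ rounds. In round $i$, let $\mathcal{A}_i$ be the family of strong subsets of $X$ that meet $S$, avoid $Q_i$, and are not contained in $\cl^*(Q_i)$. By~\eqref{eq:noshatter}, Proposition~\ref{prop:pq} applies to $\mathcal{A}_i$.

If $\mathcal{A}_i$ has a hitting set $H$ of size at most $c_0$, then $I=Q_i\cup H$ is as required, with $c_1=1+2pt+c_0$. Otherwise, select $t$ members of $\mathcal{A}_i$ such that no point lies in $2^p$ of them. In each selected set $A$, mark an element $x(A)\in S$ and an element $y(A)\notin\cl^*(Q_i)$. Obtain $Q_{i+1}$ by adding these marks to $Q_i$.

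Suppose that all $p$ rounds are completed. For $i=p,p-1,\dots,1$, choose a set $A_i$ selected in round $i$ that avoids the marks $x_j=x(A_j)$ and $y_j=y(A_j)$ for all $j>i$. This is possible because these marks exclude fewer than $2p\cdot2^p=t$ sets. The set $A_i$ also avoids $Q_i$, which contains the earlier marks. Hence
\[
A_i\cap\{e,x_1,\dots,x_p,y_1,\dots,y_p\}=\{x_i,y_i\}\qquad\text{for every }i.
\]
Since $y_i\notin\cl^*(Q_i)$, the set $\{e,y_1,\dots,y_p\}$ is independent in the dual of $X/W$. So $X/W$ has a basis $B$ avoiding it. Each $x_i$ is in series with $e$, and thus belongs to $B$.

For a nonempty $J\subseteq\{1,\dots,p\}$, let $B_J$ be the family obtained from $B$ by replacing $x_j$ with the vector $A_j$ for every $j\in J$. No member of $B_J$ contains $e$, and for $j\in J$ only $A_j$ contains $x_j$. If a subfamily of $B_J$ has its sum in $W$, then this sum avoids $e$, and so it avoids all of $S$. The subfamily then uses no $A_j$, and is therefore empty. Thus $B_J$ is a basis of $\spn(X)$ modulo $W$.

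Consequently, $e$ together with a unique subfamily of $B_J$ has a sum $v_J\in W$, and no proper nonempty part of this family has its sum in $W$. By (C2), $v_J$ is weak. As $v_J$ contains $e$, it contains every $x_j$, so the family includes $A_j$ for all $j\in J$. Hence the trace of $v_J$ on $\{y_1,\dots,y_p\}$ is $\{y_j:j\in J\}$. The weak vectors $v_J$ thus shatter a $p$-set, contradicting~\eqref{eq:noshatter}.
\end{proof}

\section{Solving Space Cover for minor-closed classes}\label{sec:alg}

We replace $T$ by a basis of its span. We may assume that $1\le|T|\le k$ and that $d(t)\le k$ for every $t\in T$, since otherwise the answer is immediate. We also replace the weight $w(e_i)$ of the $i$th element by $2^{n+1}w(e_i)+2^i$. All weights are now positive, distinct sets have distinct weights, and a lightest solution is optimal for the original weights.

For the analysis, assume that a solution exists, and let $F$ be the lightest one. It is independent, so we can regard the terminals as subsets of $F$. By minimality, their union is $F$.

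\subsection{Seeds and pieces}

The algorithm first computes a set $\mathcal{R}$ of strong vectors, which is initially empty. A \emph{seed} is either $T$ or a set of at most $2^\beta c_1+1$ vectors from $E\cup\mathcal{R}$. While there is an unprocessed seed, we apply Lemma~\ref{lem:closure} to it, store the resulting lists, and add their vectors to $\mathcal{R}$. By Lemma~\ref{lem:count}, we always have $|\mathcal{R}|\le k^{\Oh(k)}n^{p-1}$. So the process ends in time $k^{\Oh(k)}\cdot n^{\Oh(1)}$.

Let $\mathcal{U}$ be the family of subspaces spanned by at most $k$ vectors of a single stored list. Then $|\mathcal{U}|\le k^{\Oh(k)}\cdot n^{\Oh(1)}$. For $X\subseteq F$, say that $W$ is \emph{listed in $X$} if it is closed in $X$ and one stored list contains all circuits of $X/W$. We record three properties.
\begin{itemize}
\item[(L1)] If $W$ is listed in $X$, then $W\in\mathcal{U}$ and the circuits of $X/W$ belong to $\mathcal{R}$.
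\item[(L2)] If $W$ is listed in $X$ and $Y\subseteq X$, then $W[Y]$ is listed in $Y$.
\item[(L3)] Every seed contained in $\spn(X)$ is contained in a subspace listed in $X$.
\end{itemize}

\begin{definition}
A subspace $U\subseteq\spn(X)$ is an \emph{interface} of $X\subseteq F$ if $t\cap X\in U$ for every $t\in T$. A nonempty set $X\subseteq F$ is a \emph{piece} if it has an interface that is listed in $X$.
\end{definition}

By (L3), $F$ is a piece. If $W$ is an interface of $X$, then $X/W$ has no coloops. Moreover, for $Y\subseteq X$, every subspace between $W|_Y$ and $\spn(Y)$ is an interface of $Y$.

\begin{lemma}\label{lem:interface}
If $U$ is an interface of $X$, then $X$ is the lightest set of size at most $|X|$ that spans $U$.
\end{lemma}

\begin{proof}
If $X'$ were a lighter such set, then $(F\setminus X)\cup X'$ would be a solution lighter than $F$.
\end{proof}

In the next two lemmas, $X$ is a piece with $|X|\ge2$, the subspace $W$ is an interface listed in $X$, and $N=X/W$.

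\begin{lemma}\label{lem:series}
Every series class of $N$ is contained in the union of a piece $X'\subsetneq X$ and a single element.
\end{lemma}

\begin{proof}
Suppose first that $\dim W\le c_1$. Any $e\in X$, together with a basis of $W$ consisting of circuits, forms a seed. By (L3), this seed lies in a subspace $W'$ listed in $X$. Since $e$ is a loop of $X/W'$, the set $X'=X\setminus\{e\}$ is a union of components of $X/W'$. Hence $W|_{X'}\subseteq W'[X']$, and $X'$ is a piece by (L2).

Now let $\dim W>c_1$, and let $S$ be a series class. Take $I$ from Lemma~\ref{lem:local}, and put $Z=\cl^*(I)$, computed in $N$. Choose at most $c_1$ circuits $C_i$ of $N$ whose traces on $Z$ span $W|_Z$. These circuits and the elements of $I$ form a seed, which lies in a subspace $W'$ listed in $X$. Let $X'$ be the union of the components of $X/W'$ that meet $S$.

We claim that $X'\subseteq Z$. We know that $S\subseteq Z$. Any element of $X'\setminus S$ lies on a circuit of $X/W'$ together with an element of $S$. This circuit is strong by (C1), and it avoids $I$ because the elements of $I$ are loops of $X/W'$. By the choice of $I$, it is contained in $Z$.

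It follows that $W|_{X'}$ is spanned by the sets $C_i\cap X'$. They belong to $W'$, since $X'$ is a union of components of $X/W'$. So $W'[X']$ is an interface of $X'$, and $X'$ is a piece by (L2). Finally, $X'\ne X$ because $\dim W|_{X'}\le c_1<\dim W$.
\end{proof}

The seeds in this proof have constant size, however the piece $X$ was obtained. This is what keeps the exponent of $n$ from growing with the depth of the recursion.

\begin{lemma}\label{lem:cut}
There is a constant $c_2$ with the following property. Let $Y\subseteq X$ with $\lambda(Y)\le\beta$, and let $C$ be a circuit of $N$ that meets both $Y$ and $X\setminus Y$. Then $C\cap Y$ is the sum of a vector from a member of $\mathcal{U}$ and a subset of $X$ that meets at most $c_2$ series classes of $N$.
\end{lemma}

\begin{proof}
Let $X'=C\cup(X\setminus Y)$. Then $W[X']$ is closed in $X'$, and $N'=X'/W[X']$ is a restriction of $N$. The set $C\cap Y$ is independent in $N'$, so
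\[
r^*_{N'}(C\cap Y)=\lambda_{N'}(C\cap Y)\le\beta.
\]
Hence $C\cap Y$ is covered by at most $2^\beta$ series classes of $N'$. Apply Lemma~\ref{lem:local} in $N'$ to each of them, and let $I$ be the union of the resulting sets. Then $|I|\le2^\beta c_1$. The set $Z=\cl^*_{N'}(I)$ contains $C\cap Y$, as well as every strong subset of $X'$ that meets $C\cap Y$ and avoids $I$.

The vector $C$ and the elements of $I\cap C$ form a seed. By (L3), it lies in a subspace $W'$ listed in $C$. Let $K$ be the union of the components of $C/W'$ that meet $Y$. As $C\in W'$, we have $K\in W'$, and $W'\in\mathcal{U}$. Moreover, $C\cap Y$ is the sum of the vectors $K$ and $K\setminus Y$.

Every circuit of $C/W'$ with at least two elements is strong and avoids $I$. As in the previous proof, this gives $K\subseteq Z$, so $r^*_{N'}(K\setminus Y)\le|I|$. The subspace $W[X\setminus Y]$ consists of cycles of $N'$ and has codimension $\lambda(Y)\le\beta$ in $W|_{X\setminus Y}$. Therefore $r^*_N(K\setminus Y)\le|I|+\beta$, and we can take $c_2=2^{2^\beta c_1+\beta}$.
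\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

After computing $\mathcal{U}$, the algorithm constructs families $\mathcal{K}_0,\dots,\mathcal{K}_k$ of subsets of $E$, each subset of size at most $k$. The family $\mathcal{K}_0$ consists of the singletons. For $h=1,\dots,k$, it performs the following steps.
\begin{enumerate}
\item Call a vector \emph{known} if it lies in a member of $\mathcal{U}$ or is represented by a subset of a member of $\mathcal{K}_{h-1}$. Let $\Sigma$ be the set of sums of at most $2c_2+1$ known vectors.
\item Let $\mathcal{V}$ be the family of subspaces spanned by a member of $\mathcal{U}$ and at most $\beta$ vectors of $\Sigma$.
\item For $i=1,\dots,k$ and $V\in\mathcal{V}$, consider the singletons and all unions $g(V_1,i_1)\cup g(V_2,i_2)$ with $V_1,V_2\in\mathcal{V}$ and $i_1,i_2<i$. Let $g(V,i)$ be the lightest of these sets that has size at most $i$ and spans $V$. It is undefined if there is no such set.
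\item Let $\mathcal{K}_h$ consist of the singletons and the sets $g(U,i)$ with $U\in\mathcal{U}$ and $i\le k$.
\end{enumerate}
The algorithm returns the lightest member of $\mathcal{K}_k$ that spans $T$. If there is none, it reports that no solution exists.

We have $|\mathcal{K}_h|\le n+k|\mathcal{U}|$ for every $h$. Hence $\Sigma$ and $\mathcal{V}$ have size $k^{\Oh(k)}\cdot n^{\Oh(1)}$ in every round, and the total running time is $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$.

Any set returned is a solution. Since $F$ is a piece, it remains to show that $\mathcal{K}_h$ contains every piece with at most $h$ elements. We use induction on $h$; singletons need no argument. Let $X$ be a piece with $2\le|X|\le h$, and let $W$ be an interface listed in $X$. Take a decomposition of $X/W$ of width $\beta$ from Lemma~\ref{lem:width}, and let $Y$ be the set of leaves below one of its nodes.

We claim that $W|_Y\in\mathcal{V}$ in round $h$. The subspace $W|_Y$ is spanned by $W[Y]$ and at most $\beta$ vectors $C\cap Y$, where each $C$ is a circuit meeting both $Y$ and $X\setminus Y$. By (L1) and (L2), we have $W[Y]\in\mathcal{U}$. By Lemma~\ref{lem:series} and the induction hypothesis, every subset of a series class of $X/W$ is the sum of two known vectors. Lemma~\ref{lem:cut} now gives $C\cap Y\in\Sigma$, which proves the claim.

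Next we show that $g(W|_Y,|Y|)=Y$, proceeding from the leaves of the decomposition to its root. The set $Y$ is considered in Step~3, either as a singleton or as the union of the sets of its two children. Since $W|_Y$ is an interface of $Y$, Lemma~\ref{lem:interface} shows that $Y$ is selected. At the root we obtain $g(W,|X|)=X$. As $W\in\mathcal{U}$, it follows that $X\in\mathcal{K}_h$. \qed

\section{Reducing rank and finding short circuits}\label{sec:appl}

\textsc{Rank $h$-Reduction} asks whether deleting at most $k$ elements can lower the rank of a matroid by at least $h$. For regular matroids it was solved in time $2^{\Oh(k)}\cdot n^{\Oh(h)}$ in~\cite{FGLS}. \textsc{Even Set} asks whether a binary matroid has a circuit of size at most $k$. On general binary matroids it is W[1]-hard under randomized reductions~\cite{EvenSet}.

\begin{theorem}\label{thm:appl}
On every proper minor-closed class of binary matroids, \textsc{Rank $h$-Reduction} can be solved in time $2^{\Oh(k\log k)}\cdot n^{h+\Oh(1)}$, and \textsc{Even Set} in time $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$.
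\end{theorem}

\begin{proof}
For the first problem we may assume $k\ge h$. By~\cite[Section~8]{FGLS}, the answer is yes if and only if there are disjoint sets $F,T\subseteq E$ with $|T|=h$ and $|F|\le k-h$, such that $F$ spans $T$ in the dual matroid. The duals of the members of a proper minor-closed class again form such a class. So we try all sets $T$ and apply Theorem~\ref{thm:main}. For the second problem, we test for each $e\in E$ whether $e$ is spanned by at most $k-1$ other elements.
\end{proof}

In particular, the girth conjecture of Geelen, Gerards and Whittle~\cite{GGW15} holds for the instances whose girth is $\Oh(\log n/\log\log n)$.

\section{Conclusion}

We have shown that excluding any fixed binary matroid as a minor makes \SC{} fixed-parameter tractable on binary matroids. Two questions remain open.

The first is whether time $2^{\Oh(k)}\cdot n^{\Oh(1)}$ is possible on every proper minor-closed class. Our robust vectors must avoid subspaces whose dimension grows with $k$, and this costs a factor polynomial in $k$ for each guess.

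The second concerns other finite fields. We used repeatedly that, over $\GF(2)$, every vector spanned by a set is the sum of a subset. Is \SC{} fixed-parameter tractable on every minor-closed class of $\GF(q)$-representable matroids that omits some projective geometry over the prime subfield?

\begin{thebibliography}{99}\small

\bibitem{EvenSet} A.~Bhattacharyya, \'E.~Bonnet, L.~Egri, S.~Ghoshal, Karthik C.~S., B.~Lin, P.~Manurangsi and D.~Marx. Parameterized intractability of Even Set and Shortest Vector Problem. \emph{J. ACM} 68(3), 2021.

\bibitem{CCZ} K.~Chandrasekaran, C.~Chekuri and W.~Zhu. Random deletion for circuits in regular matroids. arXiv:2610.33918, 2026.

\bibitem{DHKMU} J.~Davies, M.~Hatzel, K.~Knauer, R.~McCarty and T.~Ueckerdt. Girth in $\GF(q)$-representable matroids. arXiv:2504.21797, 2025.

\bibitem{DFVW} R.~G. Downey, M.~R. Fellows, A.~Vardy and G.~Whittle. The parametrized complexity of some fundamental problems in coding theory. \emph{SIAM J. Comput.} 29:545--570, 1999.

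\bibitem{DW} S.~E. Dreyfus and R.~A. Wagner. The Steiner problem in graphs. \emph{Networks} 1:195--207, 1971.

\bibitem{FGLS} F.~V. Fomin, P.~A. Golovach, D.~Lokshtanov and S.~Saurabh. Covering vectors by spaces: Regular matroids. arXiv:1710.02300, 2017.

\bibitem{FGLSZ} F.~V. Fomin, P.~A. Golovach, D.~Lokshtanov, S.~Saurabh and M.~Zehavi. Covering vectors by spaces in perturbed graphic matroids and their duals. arXiv:1902.06957, 2019.

\bibitem{FLPS} F.~V. Fomin, D.~Lokshtanov, F.~Panolan and S.~Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. \emph{J. ACM} 63(4), 2016.

\bibitem{Furedi} Z.~F\"uredi. On finite set-systems whose every intersection is a kernel of a star. \emph{Discrete Math.} 47:129--132, 1983.

\bibitem{GGW07} J.~Geelen, B.~Gerards and G.~Whittle. Excluding a planar graph from $\GF(q)$-representable matroids. \emph{J. Combin. Theory Ser. B} 97:971--998, 2007.

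\bibitem{GGW15} J.~Geelen, B.~Gerards and G.~Whittle. The highly connected matroids in minor-closed classes. \emph{Ann. Comb.} 19:107--123, 2015.

\bibitem{GK} J.~Geelen and R.~Kapadia. Computing girth and cogirth in perturbed graphic matroids. \emph{Combinatorica} 38:167--191, 2018.

\bibitem{LMPS} D.~Lokshtanov, P.~Misra, F.~Panolan and S.~Saurabh. Deterministic truncation of linear matroids. \emph{ACM Trans. Algorithms} 14(2), 2018. arXiv:1404.4506.

\bibitem{Matousek} J.~Matou\v{s}ek. Bounded VC-dimension implies a fractional Helly theorem. \emph{Discrete Comput. Geom.} 31:251--255, 2004.

\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}, second edition. Oxford University Press, 2011.

\bibitem{RSV} B.~Reed, K.~Smith and A.~Vetta. Finding odd cycle transversals. \emph{Oper. Res. Lett.} 32:299--301, 2004.

\bibitem{Sauer} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A} 13:145--147, 1972.

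\bibitem{Seymour} P.~D. Seymour. Decomposition of regular matroids. \emph{J. Combin. Theory Ser. B} 28:305--359, 1980.

\bibitem{Shelah} S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.} 41:247--261, 1972.

\bibitem{Streit} R.~P. Streit. Asymptotically optimal bounds for counting near-minimum circuits in regular matroids. arXiv:2611.15755, 2026.

\end{thebibliography}

\end{document}
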